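\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The cone of analyticity for the Landau equation]{The optimal cone of analyticity for solutions of the spatially homogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For hard potentials, we show that at positive times every solution of the spatially homogeneous Landau equation extends holomorphically to the far part of the cone $|\Im v|<\theta|\Re v|$, for each $\theta<1$, and we find its exact Gaussian rate of decay there. For $-3\le\gamma\le0$ and rapidly decaying data, we obtain a decaying extension for every half-angle less than $\pi/(4-2\gamma)$. No solution has a bounded extension to a wider cone.
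\end{abstract}
\maketitle

\section{Introduction}

We consider the spatially homogeneous Landau equation
\begin{equation}\label{L}
\p_tf=Q(f,f),\qquad f(0,v)=f_0(v),
\end{equation}
for a density $f(t,v)\ge0$, $v\in\R^3$, where $Q(g,f)=\nabla_v\cdot\big((a*g)\nabla_vf-(b*g)f\big)$ and
\[
a(z)=|z|^\gamma a_0(z),\qquad a_0(z)=(z\cdot z)\,\mathrm{Id}-z\otimes z,\qquad b(z)=-2|z|^\gamma z .
\]
The range $0<\gamma\le1$ is that of hard potentials, $\gamma=0$ corresponds to Maxwellian molecules, and $-3\le\gamma<0$ to soft potentials. Let $c=\nabla\cdot b$, so that $c=-2(\gamma+3)|z|^\gamma$ for $\gamma>-3$ and $c=-8\pi\delta_0$ in the Coulomb case $\gamma=-3$. With $\bar a=a*f$, $\bar b=b*f$ and $\bar c=c*f$, the equation reads
\begin{equation}\label{L'}
\p_tf=Lf,\qquad L=\bar a:\nabla_v^2-\bar c .
\end{equation}

Our subject is the smoothing effect beyond $C^\infty$. Recall that $u\in G^\sigma(\R^3)$ if $\|\p^\alpha u\|_{L^2}\le C^{|\alpha|+1}(|\alpha|!)^\sigma$ for all $\alpha$. For $0\le\gamma\le1$, Chen, Li and Xu \cite{CLX1} proved that smooth solutions lie in $G^\sigma$ for all $\sigma>1$ and $t>0$, and in \cite{CLX2} they reached $\sigma=1$. For hard potentials, Fournier and Heydecker \cite{FH} extended analyticity to all non-degenerate weak solutions and showed that Gaussian moments are created. Near equilibrium, Gelfand--Shilov regularity and analyticity in time were obtained in \cite{LX,XX}, and for $-3<\gamma<0$ in \cite{CXX}. For Maxwellian molecules the solution is entire \cite{MX}.

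When $\gamma\neq0$, these results give at best a holomorphic extension to a strip of fixed width. We show that the radius of analyticity grows linearly with $|v|$, and we find the best constant. Extensions to conic sectors are known for nonlinear harmonic oscillators; see Cappiello and Nicola \cite{CN}.

Let us fix some notation. We call $f$ a \emph{regular solution} if $f\ge0$, $f\not\equiv0$, and $f\in C^\infty(]0,\infty[;\mathcal S(\R^3))$ solves \eqref{L'}. Mass, momentum and energy are then constant. After a translation in $v$ and a rescaling of $f$ and $t$, we assume
\begin{equation}\label{norm}
\int f\,dv=1,\qquad \int vf\,dv=0,\qquad \frac12\int|v|^2f\,dv=E_0 .
\end{equation}
Let $T(t)=\int v\otimes v\,f(t,v)\,dv$, and let $T_*(t)$ be the mean of its two largest eigenvalues. Points of $\C^3$ are written $z=x+iy$, and $z\cdot z'=\sum z_jz_j'$. We put $\jap v=(1+|v|^2)^{1/2}$ and
\begin{gather*}
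q=\max\{2,2-\gamma\},\qquad \Gamma=\{|y|<|x|\},\\
\mathcal D(\theta,R_0,\delta)=\{|y|<\delta\}\cup\{|x|>R_0,\ |y|<\theta|x|\}.
\end{gather*}

For hard potentials, regular solutions were constructed by Desvillettes and Villani \cite{DV}. By \cite{FH}, every weak solution whose datum is a probability measure of finite energy, other than a Dirac mass, is regular. Here a weak solution is required to have energy at most that of its datum, and a moment of order $2+\gamma$ that is locally integrable in time. In particular our first result covers all data with finite mass, energy and entropy.

\begin{thm}\label{hard}
Let $0<\gamma\le1$, let $f$ be a regular solution, and let $t_1>0$. For all $\theta,\kappa\in\,]0,1[$ there are $\delta,R_0,C>0$ such that $f$ extends holomorphically to $\{|t-t_1|<\delta\}\times\mathcal D(\theta,R_0,\delta)$ and satisfies there
\begin{equation}\label{main}
|f(t,x+iy)|\le C\exp\Big(-(1-\kappa)\frac{|x|^2-|y|^2}{2T_*(t_1)}\Big).
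\end{equation}
The exponent is exact: as $R\to\infty$,
\begin{equation}\label{indicator}
R^{-2}\log|f(t_1,Rz)|\longrightarrow-\frac{|x|^2-|y|^2}{2T_*(t_1)}\qquad\text{in }L^1_{\rm loc}(\Gamma).
\end{equation}
\end{thm}

For $\gamma\le0$ the equation does not create moments, so decay has to be assumed. We suppose that $f$ is continuous up to $t=0$ and that
\begin{equation}\label{decay}
\sup_{[0,1]\times\R^3}\jap v^kf<\infty,\qquad \sup_{\R^3}e^{k|v|^{q}}f_0<\infty\qquad\text{for every }k>0 .
\end{equation}
The global solutions of Guillen and Silvestre \cite{GS} with $f_0\in C_0^\infty$ are examples.

\begin{thm}\label{soft}
Let $-3\le\gamma\le0$, let $f$ be a regular solution satisfying \eqref{decay}, and let $t_1>0$. For every $0<\theta<\tan\frac{\pi}{2q}$ there are $\delta,R_0,C>0$ such that $f$ extends holomorphically to $\{|t-t_1|<\delta\}\times\mathcal D(\theta,R_0,\delta)$, with $|f(t,z)|\le Ce^{-|x|^{q}/C}$.
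\end{thm}

In both cases Cauchy's inequalities give, for each $t>0$,
\[
|\p^\alpha f(t,v)|\le C^{|\alpha|+1}\,\alpha!\,\jap v^{-|\alpha|}\,e^{-|v|^q/C}\qquad\text{for all }\alpha\text{ and }v .
\]
Thus $f(t)\in G^1$, with a gain of $\jap v^{-1}$ for each derivative. To state the best constant, set
\[
\mathcal C(t,v)=\sup\Big\{\Big|\frac{(\omega\cdot\nabla)^kf(t,v)}{k!}\Big|^{1/k}:\ k\ge1,\ \omega\in\mathbb S^2\Big\}.
\]

\begin{thm}\label{sharp}
Let $f$ be as in Theorem \ref{hard} or Theorem \ref{soft}, and let $t>0$. For no $\omega\in\mathbb S^2$, $R>0$ and $\vartheta>\frac\pi{2q}$ does $\zeta\mapsto f(t,\zeta\omega)$ have a bounded holomorphic extension to $\{|\zeta|>R,\ |\arg\zeta|<\vartheta\}$. Moreover
\begin{equation}\label{const}
\limsup_{|v|\to\infty}|v|\,\mathcal C(t,v)=\frac1{\sin(\pi/2q)} .
\end{equation}
For hard potentials the limit exists, so that $\mathcal C(t,v)\sim\sqrt2/|v|$.
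\end{thm}

\begin{rem}
In the Coulomb case the half-angle is $\pi/10$ and the constant in \eqref{const} is $1+\sqrt5$. Optimality refers to bounded extensions. Holomorphy alone can persist further, since Maxwellians are entire. We do not decide whether the other solutions have singularities along the boundary of the cone.
\end{rem}

The proof starts from a strip, obtained by the parameter method of Angenent \cite{A} and by barriers in the spirit of \cite{DV,S}. The domain is then enlarged across non-characteristic boundaries, following Zerner \cite{Z}. The convolutions are continued by deforming the contour, as in the complex distortion method \cite{Hu}. The main point is a maximum principle in $\C^4$, which keeps $f$ exponentially small, and so controls the nonlinearity, up to the critical angle.

Section \ref{s2} derives the theorems from three lemmas. The first is proved in Section \ref{s3} and the other two in Section \ref{s4}.

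\section{Proof of the main results}\label{s2}

From now on $f$ is as in Theorem \ref{hard} or Theorem \ref{soft}.

\begin{lem}\label{strip}
Let $t_1>0$.

{\rm(i)} We have $f(t_1,\cdot)>0$. If $\gamma>0$, then $|v|^{-2}\log f(t_1,v)\to-1/(2T_*(t_1))$ as $|v|\to\infty$.

{\rm(ii)} Let $0<p<1/(2T_*(t_1))$ if $\gamma>0$, and $0<p<1/(4q^2E_0t_1)$ if $\gamma\le0$. For some $\delta>0$, $f$ extends holomorphically to $\{|t-t_1|<\delta,\ |y|<\delta\}$, with $|f|\le Ce^{-p|x|^q}$.
\end{lem}

Fix $t_1>0$, $0<\theta<\tan\frac\pi{2q}$ and $0<\kappa<1$. We shall take $\eps>0$ small and then $R$ large. In this section and in Section \ref{s4}, constants $C$ and $O(\cdot)$ are independent of $\eps$ and $R$, while $C_\eps$ may depend on $\eps$. The symbol $o(1)$ denotes a quantity tending uniformly to zero as $R\to\infty$ with $\eps$ fixed. We write
\[
t=t'+it'',\qquad \rho=|x|,\qquad\eta=|y|,\qquad r=\rho+i\eta ,
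\]
and define, for $t'>0$,
\begin{align*}
p(t')&=\frac{1-\kappa}{2T_*(t_1)},&\psi_0(t')&=\frac{(t'-t_1)^2}{\tau^2}&&\text{if }\gamma>0,\\
p(t')&=\frac1{5q^2E_0t'},&\psi_0(t')&=\eps^2\log^2\frac{t'}{t_1}+(t'-t_1)_+^2&&\text{if }\gamma\le0 .
\end{align*}
Here $\tau>0$ is small and independent of $\eps$. The set $I=\{\psi_0\le1\}$ is a compact interval of $]0,\infty[$ on which $p\ge1/C$. If $\gamma>0$, we have $2pT_*\le1-\kappa/2$ on $I$ for small $\tau$.

By Lemma \ref{strip} and compactness there is $\delta>0$, depending on $\eps$, such that $f$ is holomorphic and
\begin{equation}\label{S}
|f|\le C_\eps e^{-p(t')\rho^q}\quad\text{in }S=\{\operatorname{dist}(t,I)<\delta,\ \eta<\delta\}.
\end{equation}
By analytic continuation, \eqref{L'} and \eqref{norm} hold for these complex times and real $v$, and $T(t)$ is holomorphic. Choose $0<\delta_1<\delta/2$ with $|T(t)-T(t')|\le\eps$ for $t'\in I$, $|t''|\le\delta_1$. Set $\psi(t)=\psi_0(t')+(t''/\delta_1)^2$ and
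\[
h(t,x)=\rho\Big(1-\psi(t)-\eps^2\log^2\frac\rho R\Big)_+,\qquad U_s=\{(t,z):\ \eta<s\,h(t,x)\}.
\]
Where $h>0$, the point $x$ lies in the shell $\mathcal A=\{e^{-1/\eps}R\le|x|\le e^{1/\eps}R\}$, and
\begin{equation}\label{h}
|h_\rho-h/\rho|\le2\eps,\qquad|h_{\rho\rho}|\le C/\rho,\qquad|\nabla_th|\le C_\eps R .
\end{equation}
For $0<s\le\theta$ consider the assertion
\[
(Q)_s\qquad f\text{ extends holomorphically to }S\cup U_s,\text{ and }|f|\le R^{-7}\text{ in }U_s .
\]
The next three statements hold for $\eps$ small and $R\ge R_0(\eps)$.

\begin{lem}\label{max}
Let $N=\eps^{-3}$ and $d=sh-\eta$. If $(Q)_s$ holds, then
\[
|f|\le C_\eps(R/d)^N\exp\big(-p(t')\Re((1+i\eps)r^q)\big)\qquad\text{in }U_s .
\]
\end{lem}

Since $q\arctan\theta<\pi/2$, for $\eta\le\theta\rho$ we have
\begin{equation}\label{rq}
\rho^q/C\le(1-C\eps)\Re r^q\le\Re((1+i\eps)r^q)\le\Re r^q\le\rho^q .
\end{equation}
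Hence Lemma \ref{max} makes $f$ exponentially small, except very close to $\p U_s$.

\begin{lem}\label{step}
If $R^{-2}\le s\le\theta$ and $(Q)_s$ holds, then $|\p_z^\alpha f|\le\alpha!\,R^{12|\alpha|-8}$ in $U_{s-R^{-14}}$, for every $\alpha$.
\end{lem}

\begin{prop}\label{prp}
The assertion $(Q)_\theta$ is true.
\end{prop}

\begin{proof}
For $s=R^{-2}$ we have $U_s\subset S$, and $(Q)_s$ follows from \eqref{S}. Assume $(Q)_s$ for some $s\geq R^{-2}$, and put $s_-=s-R^{-14}$, $s_+=\min\{s+R^{-14},\theta\}$. By Lemma \ref{step} the sum
\[
F(t,z,z')=\sum_\alpha\p_z^\alpha f(t,z')\frac{(z-z')^\alpha}{\alpha!}
\]
is holomorphic for $(t,z')\in U_{s_-}$, $|z-z'|<R^{-12}$, and its derivatives in $z'$ vanish.

For $(t,z)\in U_{s_+}$ take $z'=x+iy\,s_-/s_+$. Then $(t,z')\in U_{s_-}$ and $|z-z'|\le C_\eps R^{-13}$. We obtain a holomorphic function in $U_{s_+}$, bounded by $2R^{-8}$. For fixed $(t,x)$ it equals $f$ when $y$ is small. The sections in $y$ of all our domains are balls centred at $0$, so it equals $f$ wherever both are defined. This proves $(Q)_{s_+}$, and finitely many steps lead to $(Q)_\theta$.
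\end{proof}

We shall use the following fact \cite[Theorem 4.1.9]{H}. Let $u_j$ be subharmonic and locally uniformly bounded above in a connected open set. Then either $u_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. In the second case $\limsup u_j\le u$ everywhere along this subsequence.

\begin{proof}[Proof of Theorems \ref{hard} and \ref{soft}]
The extensions obtained for different $R$ agree, again because the sections in $y$ are balls. Suppose that $\psi(t)<\eps$, $\rho>R_0$ and $\eta<(1-2\eps)\theta\rho$. Take $R=\rho$ and $s=\theta$, so that $d\ge\eps\theta R$. Proposition \ref{prp}, Lemma \ref{max} and \eqref{rq} give
\[
|f(t,z)|\le C_\eps\exp\big(-(1-C\eps)\,p(t')\Re r^q\big).
\]
Since $\theta$ and $\kappa$ are arbitrary and $\eps$ is as small as we wish, this and \eqref{S} prove \eqref{main} and Theorem \ref{soft}.

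Now let $\gamma>0$, and let $u_R$ and $u_\infty$ be the two sides of \eqref{indicator}. Fix a connected open set $V\Subset\Gamma$ containing a real point. For large $R$ the function $u_R$ is subharmonic in $V$, while $u_\infty$ is harmonic. By Lemma \ref{strip}(i), $u_R\to u_\infty$ at real points. So every sequence $R_j\to\infty$ has a subsequence along which $u_R$ converges to a subharmonic $u$, with $u\ge u_\infty$ at real points. By \eqref{main}, $u\le u_\infty$ in $V$. The maximum principle gives $u=u_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that a bounded extension exists; we may assume $\vartheta\le\pi/2$. Then $F(\zeta)=f(t,(R+\zeta^{2\vartheta/\pi})\omega)$ is bounded and holomorphic for $\Re\zeta>0$. As $2q\vartheta/\pi>1$, it decays faster than any exponential on the positive axis. Apply the Phragm\'en--Lindel\"of principle to $e^{k\zeta}F$, first in the two quadrants and then in the half-plane. It gives $|F|\le e^{-k\Re\zeta}\sup|F|$ for every $k$. Hence $F=0$, contrary to $f>0$.

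Let $\vartheta<\pi/2q$. The complex ball of centre $v$ and radius $|v|\sin\vartheta$ lies in $\{|y|\le|x|\tan\vartheta\}$, and $|f|\le1$ on it for large $|v|$. Cauchy's inequalities give the upper bound in \eqref{const}. If that inequality were strict, the Taylor series of $\zeta\mapsto f(t,\zeta\omega)$ at large real points would define a bounded extension to a sector of half-angle greater than $\pi/2q$. This proves \eqref{const}.

Finally let $\gamma>0$, and suppose that $|v_j|\,\mathcal C(t,v_j)\le K$ with $1<K<\sqrt2$ and $|v_j|\to\infty$. Fix $\varrho$ with $1/\sqrt2<\varrho<1/K$. The Taylor series $F_j$ of $\zeta\mapsto f(t,\zeta v_j)$ at $\zeta=1$ are uniformly bounded in the disc $|\zeta-1|<\varrho$. By Lemma \ref{strip}(i), a subsequence of $|v_j|^{-2}\log|F_j|$ converges there to a subharmonic $u\le0$ with $u(1)\ge-1/(2T_*)$.

In the part of the disc where $|\arg\zeta|<\pi/4$, \eqref{main} gives $u\le-\Re\zeta^2/(2T_*)$, and equality follows from the maximum principle. By upper semicontinuity $u=0$ at $(1+i)/2$, which is interior to the disc. Thus $u\equiv0$, a contradiction.
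\end{proof}

\section{Proof of Lemma \ref{strip}}\label{s3}

Since $\Re(z\cdot z)>0$ in $\Gamma$, the kernels extend holomorphically to $\Gamma$, with $(z\cdot z)^{\gamma/2}$ in place of $|z|^\gamma$. The matrix
\[
B(t,z)=\tfrac12(z\cdot z)^{-\gamma/2}\sum_{j,k}T_{jk}(t)\,\p_j\p_ka(z)
\]
is rational in $z$ and homogeneous of degree $0$. For $\omega\in\mathbb S^2$ we have $a(\omega-w)\omega\cdot\omega=|\omega-w|^\gamma|w\wedge\omega|^2$. Therefore, for real $t$,
\[
D(t,\omega):=B(t,\omega)\omega\cdot\omega=\int|w\wedge\omega|^2f(t,w)\,dw=\operatorname{tr}T(t)-T(t)\omega\cdot\omega .
\]
This function is positive and continuous, up to $t=0$ if $\gamma\le0$, and $\max_\omega D=2T_*\le2E_0$.

In this section $o(1)$ refers to $|v|\to\infty$. It is uniform on compact time intervals, which may contain $0$ if $\gamma\le0$. Taylor's formula for $|w|\le|v|/2$, the rapid decay of $f$ and \eqref{norm} give
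\begin{equation}\label{real}
\begin{gathered}
\bar a=|v|^\gamma\big(a_0(v)+B(t,v)+o(1)\big),\\
\bar b=-2|v|^\gamma(v+O(1)),\qquad\bar c=-(2\gamma+6+o(1))|v|^\gamma .
\end{gathered}
\end{equation}
The matrix $\bar a$ is continuous and positive definite. Together with \eqref{real} and $D>0$, this yields
\begin{equation}\label{ell}
\bar a\xi\cdot\xi\ge C^{-1}\jap v^\gamma[\xi]^2,\qquad\text{where }[\xi]^2=|\xi|^2+|v\wedge\xi|^2 .
\end{equation}
Since $\bar c\le0$, the strong maximum principle shows that $f>0$ for $t>0$.

\smallskip
{\bf Step 1. Upper bounds for real $t$ and $v$.}
By \eqref{real}, for $P$ in a compact subset of $]0,\infty[$,
\begin{equation}\label{LF}
e^{P|v|^q}Le^{-P|v|^q}=\big(D(t,v/|v|)+o(1)\big)P^2q^2|v|^{\gamma+2q-2}-2Pq|v|^{\gamma+q}.
\end{equation}
Also $L|v|^{-5}=(2\gamma-4+o(1))|v|^{\gamma-5}<0$ for large $|v|$. Consequently, if $\eps'>0$, a negative function $u-\eps'|v|^{-5}$ cannot reach zero for the first time at an interior point where $|v|$ is large and $(\p_t-L)u\le0$. Below, $\rho_0$ is a large number independent of $\eps'$.

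Let $\gamma>0$ and $2pT_*(t_1)<1$. Choose $\tau<t_1$ with $2pT_*<1$ on $[t_1-\tau,t_1+\tau]$, and let $M$ be the supremum of $f$ for these times. With $s=t-t_1+\tau\in\,]0,2\tau]$, put
\[
F=M\exp\big(p\rho_0^2-p|v|^2+s^{-3/\gamma}\big).
\]
The function $f-F-\eps'|v|^{-5}$ is negative for small $s$, and for small or large $|v|$. At a zero we have $F<M$, hence $|v|>\rho_0$ and $s^{-3/\gamma}<p|v|^2$. There \eqref{LF} gives
\[
(\p_t-L)F\ge\big(C^{-1}|v|^{2+\gamma}-C|v|^{2+2\gamma/3}\big)F>0 .
\]
So there is no zero, and letting $\eps'\to0$ we get $f\le F$.

Let $\gamma\le0$. On $[0,2t_1]$ take $F=Ke^{-P(t)|v|^q}$ with $1/P(t)=q^2E_0(3t+t_1)$. Then $\p_tF=3q^2E_0P^2|v|^qF$. Since $\gamma+2q-2=q$ and $D\le2E_0$, \eqref{LF} gives $(\p_t-L)F>0$ for $|v|\ge\rho_0$. By \eqref{decay} we can choose $K$ so that $f\le F$ for $t=0$ and for $|v|\le\rho_0$. As before, $f\le F$.

In both cases $f\le Ce^{-p|v|^q}$ for real $t$ near $t_1$, for every $p$ allowed in (ii).

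\smallskip
{\bf Step 2. The lower bound for $\gamma>0$.}
Let $2pT_*(t_1)>1$. Let $v_0$ be an eigenvector of $T(t_1)$ for its least eigenvalue, with $|v_0|^2=2E_0$. Then
\[
D(t_1,\omega)+|\omega\wedge v_0|^2\ge2T_*(t_1)\qquad\text{for all }\omega\in\mathbb S^2 .
\]
For $s=t-t_1+\tau\in\,]0,\tau]$ set $P=p\tau/s\ge p$ and $F=\exp(-P(|v-v_0|^2-\rho_0^2))$. If $\tau$ is small and $|v-v_0|\ge\rho_0$, then \eqref{real} gives, with $\omega=v/|v|$,
\[
\frac{LF}F\ge4P^2|v|^{\gamma+2}\Big(D(t,\omega)+|\omega\wedge v_0|^2-\frac1p+o(1)\Big)\ge\frac{P^2|v|^{\gamma+2}}C .
\]
On the other hand $\p_tF/F\le P^2|v-v_0|^2/(p\tau)$. Thus $(\p_t-L)F<0$ in this region when $\rho_0$ is large.

Let $m_0>0$ be the minimum of $f$ for $t_1-\tau\le t\le t_1$ and $|v-v_0|\le\rho_0+1$. The function $m_0F-f-\eps'|v|^{-5}$ is negative for $\rho_0\le|v-v_0|\le\rho_0+1$, for large $|v|$, and for small $s$. As in Step 1, $f\ge m_0F$ for $|v-v_0|\ge\rho_0$. Taking $t=t_1$ completes the proof of (i).

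\smallskip
{\bf Step 3. Extension to a strip.}
Fix a small $\tau>0$. By Step 1, interpolation on unit balls and \eqref{L'}, the functions $f$, $\nabla f$ and $\p_tf$ are $O(e^{-|v|^q/C})$ for $|t-t_1|\le\tau$. Let $\Psi(s,v)=\beta(2-s/\tau)\jap v^q$ for $0\le s\le\tau$, with $\beta>0$ small. For small $(\mu,\lambda)\in\R\times\R^3$, the function
\[
g_{\mu,\lambda}(s,v)=e^{\Psi}f\big(t_1-\tau+(1+\mu)s,\ v+s\lambda\big)
\]
has initial value independent of $(\mu,\lambda)$. It solves
\begin{equation}\label{g}
\p_sg=(1+\mu)Q_s(g,g)+\lambda\cdot(\nabla g-g\nabla\Psi)+g\,\p_s\Psi,
\end{equation}
where $Q_s(g,u)=e^\Psi Q(e^{-\Psi}g,e^{-\Psi}u)$. With $\tilde g=e^{-\Psi}g$,
\[
\langle Q_s(g,u),\varphi\rangle=-\int\big((a*\tilde g)(\nabla u-u\nabla\Psi)-(b*\tilde g)u\big)\cdot(\nabla\varphi+\varphi\nabla\Psi)\,dv .
\]
Let $\mathcal V\subset L^2$ be the completion of $C_0^\infty$ for the norm
\[
\|u\|_{\mathcal V}^2=\int\jap v^\gamma\big([\nabla u]^2+\jap v^{2q-2}u^2\big)dv .
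\]

Use $a(z)\xi\cdot\xi'=|z|^\gamma(z\wedge\xi)\cdot(z\wedge\xi')$ and treat $|v-w|\le1$ and $|v-w|\ge1$ separately. This gives
\begin{align*}
|a(v-w)\xi\cdot\xi'|&\le C\jap w^5\jap v^\gamma(1+|v-w|^{-1})[\xi][\xi'],\\
|b(v-w)|&\le C\jap w^5\jap v^\gamma\big(\jap v+|v-w|^{-2}\mathbf 1_{|v-w|\le1}\big).
\end{align*}
The kernel $|z|^{-1}$ is locally in $L^2$, and convolution with $|z|^{-2}\mathbf 1_{|z|\le1}$ maps $L^2$ into $L^3$. Moreover $\|\jap v^{\gamma/2}u\|_{L^6}\le C\|u\|_{\mathcal V}$, and $[\nabla\Psi]\le C\beta\jap v^{q-1}$ because $\Psi$ is radial. Hence
\begin{equation}\label{bil}
\|Q_s(g,u)\|_{\mathcal V'}\le C\|g\|_{L^2}\|u\|_{\mathcal V}.
\end{equation}
Note that $\gamma+2q-2=\max\{q,q+\gamma\}\ge-\gamma$. So the linear terms on the right of \eqref{g} also map $\mathcal V$ into $\mathcal V'$.

For $g_0=g_{0,0}$, an integration by parts gives
\begin{multline*}
\langle Q_s(g_0,u)+u\,\p_s\Psi,u\rangle=-\int\bar a\nabla u\cdot\nabla u\\
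+\int\big(\bar a\nabla\Psi\cdot\nabla\Psi+\bar b\cdot\nabla\Psi+\p_s\Psi-\tfrac12\bar c\big)u^2 .
\end{multline*}
By \eqref{real}, for large $|v|$ the last bracket is at most
\[
C\beta^2|v|^{\gamma+2q-2}-\beta|v|^{q+\gamma}-\beta\tau^{-1}|v|^q+C|v|^\gamma,
\]
with $C$ independent of $\beta$. For small $\beta$, \eqref{ell} and \eqref{bil} therefore yield
\begin{equation}\label{coer}
\langle Q_s(g_0,u)+Q_s(u,g_0)+u\,\p_s\Psi,u\rangle\le-C^{-1}\|u\|_{\mathcal V}^2+C\|u\|_{L^2}^2 .
\end{equation}

Let $\mathcal W=L^2(0,\tau;\mathcal V)\cap H^1(0,\tau;\mathcal V')\subset C([0,\tau];L^2)$. By \eqref{bil}, equation \eqref{g} with its initial condition has the form $\mathcal F(\mu,\lambda,g)=0$, where $\mathcal F:\R^4\times\mathcal W\to L^2(0,\tau;\mathcal V')\times L^2$ is a continuous polynomial. By \eqref{coer} and Lions' theorem on coercive parabolic problems \cite[Chapter 3]{LM}, $\p_g\mathcal F(0,0,g_0)$ is invertible. By dominated convergence, $g_{\mu,\lambda}\to g_0$ in $\mathcal W$ as $(\mu,\lambda)\to0$. The analytic implicit function theorem now shows that $(\mu,\lambda)\mapsto g_{\mu,\lambda}\in\mathcal W$ is analytic near $0$.

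Taking $s=\tau$, we see that $f(t_1+\tau\mu,\cdot+\tau\lambda)$ is the sum in $L^2$ of its Taylor series. Sobolev's inequality gives
\[
\|\p_t^k\p_v^\alpha f(t_1)\|_{L^\infty}\le C^{k+|\alpha|+1}k!\,\alpha! .
\]
Thus $f$ has a bounded holomorphic extension to the polydiscs of some fixed radius $\delta_0$ centred at the points $(t_1,x)$, $x\in\R^3$.

By Step 1, after decreasing $\delta_0$, we have $f\le Ce^{-p'|x|^q}$ at the real points of such a polydisc, for some $p'>p$. Apply the two-constants theorem in half-discs, in each of the four variables. In the concentric polydisc of radius $\delta$ we get $|f|\le Ce^{-\varpi p'|x|^q}$, where $\varpi\to1$ as $\delta\to0$. This proves (ii).\qed

\section{Proofs of Lemmas \ref{max} and \ref{step}}\label{s4}

We return to the notation of Section \ref{s2} and assume $(Q)_s$. Put $\theta_1=(1+\theta)/2$, and take $\eps$ so small that $\theta(1+2\eps)<\theta_1$.

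\smallskip
{\bf Step 1. The equation on a complex contour.}
Call $\Phi:\R^3\to\C^3$ \emph{admissible} if it is the identity outside $\mathcal A$ and
\[
\operatorname{Lip}(\Re\Phi-\mathrm{id})+\operatorname{Lip}(\Im\Phi)\le\theta_1 .
\]
Then $\Phi(v)-\Phi(w)$ lies in $\{|y|\le\theta_1|x|\}$, and its length is comparable to $|v-w|$. Define
\[
a_\Phi[\varphi](v)=\int a(\Phi(v)-\Phi(w))\,\varphi(w)\det\nabla\Phi(w)\,dw .
\]
Define $c_\Phi[\varphi]$ in the same way, with $c_\Phi[\varphi]=-8\pi\varphi$ if $\gamma=-3$.

Suppose that $\psi(t)<1$, that $\varphi=f(t,\cdot)$ outside $\mathcal A$, and that $|\varphi|\le R^{-7}$ in $\mathcal A$. Then, for $v\in\mathcal A$ and $z=\Phi(v)$,
\begin{equation}\label{exp}
a_\Phi[\varphi](v)=(z\cdot z)^{\gamma/2}\big(a_0(z)+B(t,z)+o(1)\big),\qquad|c_\Phi[\varphi](v)|\le C_\eps R^\gamma .
\end{equation}
Indeed, the shell $\mathcal A$ contributes at most $C_\eps R^{\gamma+5}R^{-7}$. By \eqref{S}, the rest of $\{|w|\ge\sqrt R\}$ contributes less than any power of $R$. For $|w|\le\sqrt R$ we expand $a(z-w)$ to second order, with remainder at most $C_\eps R^{\gamma-1}|w|^3$, and use \eqref{norm}.

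Now let $(t_*,z_*)\in U_s$ with $y_*\ne0$. Set
\begin{equation}\label{Phi}
e=\frac{y_*}{|y_*|},\qquad s_*=\frac{|y_*|}{h(t_*,x_*)}<s,\qquad\Phi_0(v)=v+is_*h(t_*,v)e .
\end{equation}
By \eqref{h}, $\Phi_0$ is admissible, and $\Phi_0(x_*)=z_*$. Let $\chi$ be a real Lipschitz function supported in $\mathcal A$, and let $\Phi=\Phi_0+\chi\xi$ with $\xi\in\C^3$. We claim that, for $(t,\xi)$ near $(t_*,0)$ and $\varphi=f(t,\Phi(\cdot))$,
\begin{equation}\label{eqc}
(\p_tf)(t,\Phi(v))=a_\Phi[\varphi](v):(\p_z^2f)(t,\Phi(v))-c_\Phi[\varphi](v)\,\varphi(v).
\end{equation}

To see this, replace $is_*$ in \eqref{Phi} by a complex parameter $\beta$. For $(t,\beta,\xi)$ in a small convex neighbourhood of $\{t_*\}\times[0,is_*]\times\{0\}$, the contour is admissible and stays in $S\cup U_s$. Both sides of \eqref{eqc} are holomorphic in these parameters. For small real $\beta$ and $\xi$, the map $\Phi$ is a bi-Lipschitz change of variables in $\R^3$, and \eqref{eqc} is just \eqref{L'}. The claim follows by analytic continuation.

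\smallskip
{\bf Step 2. An estimate of the symbol.}
Let $h(t,x)>0$ and $0<\eta\le\theta\rho$. Put $\hat x=x/\rho$, $\hat y=y/\eta$, $\hat r=r/\rho$, and
\[
\varsigma=|\hat x\wedge\hat y|,\qquad\Lambda=\Re\hat r^q,\qquad\Xi=\rho^{q-2}(z\cdot z)^{1-q/2},\qquad D=D(t',\hat x).
\]
Since $|\arg(z\cdot z)|\le2\arg r$ and $q\arctan\theta<\pi/2$, the numbers $\Lambda$, $\Re\Xi$ and $|\Xi|$ lie between $1/C$ and $C$. So does $D$, by Section \ref{s3}.

\begin{lem}\label{symbol}
Let $\mu,\nu\ge0$, $Z=\mu+\nu$ and $0<s'\le\theta$, with $\nu|s'h-\eta|\le\eps\rho Z$. Define real numbers $X,Y$ and a vector $\zeta$ by
\[
W=X-iY=-(1+i\eps)\mu\hat r^{q-1}-\nu(s'h_\rho+i),\qquad\zeta=X\hat x-iY\hat y .
\]
Then $\Re(z\cdot\zeta)=-\rho\mu\Lambda+O(\eps\rho Z)$, and
\begin{multline*}
\Re\big[\Xi\,(a_0(z)+B(t,z))\zeta\cdot\zeta\big]\\
\le D\Lambda\mu^2-C^{-1}\big(\nu^2+\eps^2\rho^2\varsigma^2Z^2\big)+(C\eps+o(1))Z^2 .
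\end{multline*}
\end{lem}

\begin{proof}
By \eqref{h} and the hypothesis, $\nu s'h_\rho=\nu\eta/\rho+O(\eps Z)$. Therefore
\begin{equation}\label{W}
\hat rW=-\mu\hat r^q-i\nu|\hat r|^2+O(\eps Z).
\end{equation}
As $\Re(z\cdot\zeta)=\rho X+\eta Y=\Re(rW)$, the first assertion follows.

Next, $z\wedge\zeta=-i(\rho Y+\eta X)\,\hat x\wedge\hat y$. Since $0\le\arg\hat r^{q-2}\le\pi/2$,
\[
\rho Y+\eta X=\rho\mu|\hat r|^2\Im\big((1+i\eps)\hat r^{q-2}\big)+\nu(\rho-s'\eta h_\rho)\ge\eps\rho Z/C .
\]
From $a_0(z)\zeta\cdot\zeta=(z\wedge\zeta)\cdot(z\wedge\zeta)$ we obtain
\begin{equation}\label{tan}
\Re[\Xi\,a_0(z)\zeta\cdot\zeta]\le-\eps^2\rho^2\varsigma^2Z^2/C .
\end{equation}

In $\Xi\,B(t,z)\zeta\cdot\zeta$, replace $t$ by $t'$ and $\hat y$ by the nearer of $\pm\hat x$. The error is $O((\eps+\varsigma)Z^2)$. By the homogeneity of $B$, the result is $D\hat r^{-q}(\hat rW)^2$ or its conjugate. By \eqref{W} its real part is
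\[
D\Lambda\big(\mu^2-\nu^2|\hat r|^{4-2q}\big)+O(\eps Z^2),
\]
the cross term being purely imaginary. Finally, by Young's inequality, $O(\varsigma Z^2)$ is absorbed by half of \eqref{tan}, up to $o(1)Z^2$.
\end{proof}

{\bf Step 3. Proof of Lemma \ref{max}.}
Set
\[
\phi=-p(t')\Re((1+i\eps)r^q)-N\log d .
\]
The function $|f|e^{-\phi}$ tends to $0$ at the boundary of the bounded open set $U_s$. So it has a positive maximum at some $(t,z)\in U_s$. If $\eta<\delta$ there, the maximum is at most $C_\eps R^N$ by \eqref{S} and \eqref{rq}, and the lemma follows. We show that $\eta\ge\delta$ is impossible.

Let $\ell$ be a local branch of $\log f$. Put $\mu=pq\rho^{q-1}$, $\nu=N/d$ and $Z=\mu+\nu$, and note that $Z\ge\rho^{q-1}/C$. At the maximum, $\p_z\ell=\phi_\rho\hat x-i\phi_\eta\hat y$. This is the vector $\zeta$ of Lemma \ref{symbol} with $s'=s$, and that lemma applies because $\nu d=N$.

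The second derivatives of $\phi$ in $(\rho,\eta)$ are $O(Z/\rho+\nu^2/N)$. The second order condition at the maximum therefore gives, for all $\xi\in\C^3$,
\begin{equation}\label{hess}
\begin{split}
\Re(\p_z^2\ell\,\xi\cdot\xi)\le{}&C\Big(\frac Z\rho+\eps^3Z^2\Big)\big(|\hat x\cdot\xi|^2+|\hat y\cdot\xi|^2\big)\\
&+CZ\Big(\frac{|\xi|^2}\rho+\frac{|\Im\xi|^2}\eta\Big).
\end{split}
\end{equation}
Multiplying $\xi$ by complex numbers of modulus one and using $\eta\ge\delta$, we get $|\p_z^2\ell|\le(C\eps^3+o(1))Z^2$. Divide \eqref{eqc} by $f$ and use \eqref{exp}. Then Lemma \ref{symbol} yields
\begin{equation}\label{ineq}
J_1\le J_2+D\Lambda\mu^2-C^{-1}\big(\nu^2+\eps^2\rho^2\varsigma^2Z^2\big)+(C\eps+o(1))Z^2,
\end{equation}
where
\[
J_1=\Re\big[\Xi\,(z\cdot z)^{-\gamma/2}\p_t\ell\big],\qquad J_2=\Re\big[\Xi\,a_0(z):\p_z^2\ell\big].
\]

\emph{The term $J_2$.} Let $(e_k)$ be the standard basis, so that $a_0(z)=\sum_k(e_k\wedge z)\otimes(e_k\wedge z)$. If $q=2$, then $\Xi=1$. Since $\phi$ is invariant under real rotations of $z$, the second derivatives of $\Re\ell$ along the rotations about the three axes are nonpositive. Their sum is $J_2-2\Re(z\cdot\zeta)$. As $\mu=2p\rho$, Lemma \ref{symbol} gives
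\begin{equation}\label{J2a}
J_2\le-\Lambda\mu^2/p+C\eps Z^2\qquad(\gamma\ge0).
\end{equation}

If $q>2$, we use \eqref{hess} with $\xi=\Xi^{1/2}e_k\wedge z$. Here $|\hat x\cdot\xi|+|\hat y\cdot\xi|\le C\rho\varsigma$ and $|\xi|\le C\rho$. Also $|\Im\xi|\le C\eta$, because $\arg\Xi=O(\eta/\rho)$. Since now $\rho=o(1)Z$,
\begin{equation}\label{J2b}
J_2\le C\eps^3\rho^2\varsigma^2Z^2+o(1)Z^2\qquad(\gamma<0).
\end{equation}

\emph{The term $J_1$.} If $\gamma>0$, then $|\p_t\ell|=|\nabla_t\phi|\le C_\eps\nu R$ by \eqref{h}. Hence
\begin{equation}\label{J1a}
|J_1|\le C_\eps R^{-\gamma}Z^2=o(1)Z^2\qquad(\gamma>0).
\end{equation}
If $\gamma\le0$, then $\Xi\,(z\cdot z)^{-\gamma/2}=\rho^{q-2}$, so that $J_1=\rho^{q-2}\p_{t'}\phi$. On $I$ we have $-dp/dt'=5q^2E_0p^2$ and $d\psi_0/dt'\ge-2\eps/t'\ge-C\eps p$. Hence
\begin{equation}\label{J1b}
J_1\ge5E_0\Lambda\mu^2-C\eps Z^2\qquad(\gamma\le0).
\end{equation}

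\emph{Conclusion.} For $\gamma>0$ we have $D-1/p\le-\kappa/(2p)$, and for $\gamma\le0$ we have $D-5E_0\le-3E_0$. For small $\eps$, the first term of \eqref{J2b} is absorbed in \eqref{ineq}. In every case \eqref{ineq}--\eqref{J1b} give
\[
\mu^2+\nu^2\le(C\eps+o(1))(\mu+\nu)^2 .
\]
This is false for $\eps$ small and $R$ large.\qed

\smallskip
{\bf Step 4. Proof of Lemma \ref{step}.}
We need the Cauchy--Kovalevskaya theorem with values in a complex Banach algebra $\mathcal B$. Let $\Delta^n$ be the open unit polydisc of $\C^n$, and let $\mathcal I=\{\alpha\in\mathbb N^4:|\alpha|\le2,\ \alpha_1\le1\}$.

\begin{lem}\label{CK}
There is an absolute constant $k_0>0$ with the following property. Let $F_\alpha:\Delta^4\times\{u\in\mathcal B:\|u\|<1\}\to\mathcal B$ be holomorphic and bounded by $1$. Let $g$ be a holomorphic $\mathcal B$-valued solution, near $\lambda=0$, of
\begin{equation}\label{ck}
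\p_1^2g=\sum_{\alpha\in\mathcal I}F_\alpha(\lambda,g)\,\p^\alpha g .
\end{equation}
Suppose that the traces $g^0,g^1$ of $g,\p_1g$ on $\lambda_1=0$ extend holomorphically to $\Delta^3$, with norms at most $k_0$. Then $g$ extends holomorphically to $k_0\Delta^4$, with $\|g\|\le1$.
\end{lem}

\begin{proof}
Let $k_0\le1/4$. The function $\tilde g=g-g^0-\lambda_1g^1$ has zero Cauchy data. It solves $\p_1^2\tilde g=G(\lambda,(\p^\alpha\tilde g)_{\alpha\in\mathcal I})$, where $G$ is holomorphic and bounded by an absolute constant on $\frac12\Delta^4\times\{\max\|u_\alpha\|<\frac12\}$. By Cauchy's inequalities and polarization, the $n$-th differential of $G$ at $0$ has norm at most $K^{n+1}n!$, with $K$ absolute.

The usual recursion then bounds the norms of the Taylor coefficients of $\tilde g$ by the coefficients of the scalar solution of
\[
\p_1^2m=K\Big(1-K\sum_j\lambda_j-K\sum_{\alpha\in\mathcal I}\p^\alpha m\Big)^{-1}
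\]
with zero Cauchy data. By the classical theorem $m$ is analytic near $0$, and $m(0)=0$. It remains to choose $k_0$ with $m(k_0,\dots,k_0)\le1/2$.
\end{proof}

Let $(t_*,z_*)\in U_{s-R^{-14}}$. If $|y_*|\le\delta/2$, the required estimate follows from \eqref{S} and Cauchy's inequalities. Assume $|y_*|>\delta/2$ and use the notation \eqref{Phi}. Then $s_*<s-R^{-14}$ and $h(t_*,x_*)>\delta/2$.

The complex conormal to $\{\eta=s_*h\}$ at $z_*$ is
\[
n=-s_*\nabla_xh(t_*,x_*)-ie .
\]
Lemma \ref{symbol} with $\mu=0$, $\nu=1$ and $s'=s_*$ shows that it is non-characteristic:
\begin{equation}\label{nonchar}
\big|(a_0(z_*)+B(t_*,z_*))n\cdot n\big|\ge1/C .
\end{equation}
Choose a Hermitian orthonormal basis $\xi_1,\xi_2,\xi_3$ of $\C^3$ with $\overline{\xi_1}=n/|n|$. Then $n\cdot\xi_2=n\cdot\xi_3=0$. Put
\begin{gather*}
\varrho_1=R^{-11},\qquad\varrho_2=\varrho_3=R^{-8},\qquad\varrho_4=R^{-18},\\
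V=\{|v-x_*|\le R^{-7}\},\qquad\chi(v)=(1-R^7|v-x_*|)_+ .
\end{gather*}
For $\lambda\in\Delta^4$ let $t_\lambda=t_*+\varrho_4\lambda_4$ and $\Phi_\lambda=\Phi_0+\chi\sum_{j\le3}\varrho_j\lambda_j\xi_j$. These contours are admissible, since the added term has Lipschitz constant $O(1/R)$.

Let $\mathcal B$ be the algebra of bounded Borel functions on $V$, with the supremum norm. Near $\lambda=0$, define a holomorphic $\mathcal B$-valued function by
\[
g(\lambda)(v)=R^8f(t_\lambda,\Phi_\lambda(v)).
\]

\emph{The Cauchy data.} Let $\lambda\in\Delta^4$ with $\lambda_1=0$, let $v\in V$, and write $x+iy=\Phi_\lambda(v)=\Phi_0(v)+\chi(v)\xi$. The derivative of $\eta-s_*h$ at $(t_*,z_*)$ in the direction $\xi$ is $\Re(n\cdot\xi)=0$. Its derivative at $(t_*,\Phi_0(v))$ in the same direction is thus at most $C_\eps R^{-7}R^{-8}$ in modulus. Taylor's formula and \eqref{h} give
\[
\big||y|-s_*h(t_\lambda,x)\big|\le C_\eps R^{-15}.
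\]
Since $h(t_\lambda,x)\ge\delta/4$, it follows that
\[
d(t_\lambda,\Phi_\lambda(v))\ge\delta R^{-14}/4-C_\eps R^{-15}\ge R^{-15}.
\]
Apply Lemma \ref{max}, \eqref{rq} and Cauchy's inequality on balls of radius $R^{-16}$. We find that $g$ and $\p_1g$ are defined on all of $\{0\}\times\Delta^3$, with norms at most $e^{-R^q/C_\eps}\le k_0$.

\emph{The equation.} For $w\in\mathcal A$ and $\lambda\in\Delta^4$, the point $(t_\lambda,\Phi_0(w))$ lies in $S$ if $s_*h(t_*,w)<\delta$. Otherwise it lies in $U_s$, because then $d\ge\delta R^{-14}-C_\eps R^{-17}>0$. In both cases $|f|\le R^{-7}$ there.

Given $u\in\mathcal B$ with $\|u\|<1$, let $\varphi=R^{-8}u$ on $V$ and $\varphi=f(t_\lambda,\Phi_0(\cdot))$ elsewhere. Let $\mathsf A(\lambda,u)$ and $\mathsf C(\lambda,u)$ be the restrictions to $V$ of $a_{\Phi_\lambda}[\varphi]$ and $c_{\Phi_\lambda}[\varphi]$. They are bounded, affine in $u$, and holomorphic in $\lambda\in\Delta^4$ for each $v$. So their entries are holomorphic with values in $\mathcal B$. By \eqref{exp} and \eqref{nonchar}, everywhere on $V$,
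\[
|\mathsf A|\le C_\eps R^{\gamma+2},\qquad|\mathsf C|\le C_\eps R^\gamma,\qquad|\mathsf A\overline{\xi_1}\cdot\overline{\xi_1}|\ge R^\gamma/C_\eps .
\]

For $j\le3$, the derivative $\p_{\lambda_j}$ acts on $g$ as $\chi\varrho_j\,\xi_j\cdot\p_z$ acts on $f$. Multiplying \eqref{eqc} by $R^8\chi^2$, we obtain near $\lambda=0$
\[
\sum_{j,k\le3}\frac{\mathsf A(\lambda,g)\overline{\xi_j}\cdot\overline{\xi_k}}{\varrho_j\varrho_k}\,\p_j\p_kg=\chi^2\big(\varrho_4^{-1}\p_4g+\mathsf C(\lambda,g)\,g\big).
\]
Solving for $\p_1^2g$ gives an equation of the form \eqref{ck}, with
\[
\|F_\alpha\|\le C_\eps\big(R^2\varrho_1/\varrho_2+R^{-\gamma}\varrho_1^2/\varrho_4+\varrho_1^2\big)\le C_\eps/R\le1 .
\]

Thus Lemma \ref{CK} applies. Evaluate $g$ at $v=x_*$, where $\chi=1$. We see that the germ of $f(t_*,\cdot)$ at $z_*$ extends holomorphically to the ball of radius $k_0R^{-11}$, where it is bounded by $R^{-8}$. This ball contains the polydisc of radius $R^{-12}$, and Cauchy's inequalities complete the proof of Lemma \ref{step}.\qed

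\end{document}
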